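\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Between averaging and homogenization in cellular flows --\\ a short proof of the limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hairer, Koralov and Pajor-Gyulai proved that a diffusion in a fast cellular flow, suitably rescaled, converges to a Brownian motion run with the local time of an independent diffusion on a graph. We give a short self-contained proof, based on energy estimates and the maximum principle.
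\end{abstract}

\section{Introduction}

Let $H$ be a smooth function on the torus $\cT=\R^2/\Z^2$, viewed also as a periodic function on the plane, and let $v=\nabla^\perp H=(-\partial_2H,\partial_1H)$. Consider the diffusion
\[
dX^{x,\eps}_t=\frac1\eps v(X^{x,\eps}_t)\,dt+dW_t,\qquad X^{x,\eps}_0=x\in\R^2 .
\]
Its generator is $\cA_\eps=\frac12\Delta+\eps^{-1}v\cdot\nabla$, with adjoint $\cA_\eps^*=\frac12\Delta-\eps^{-1}v\cdot\nabla$. We assume that the flow is cellular, as in \cite{HKP}. That is, the critical points of $H$ are non-degenerate, the separatrix $\cL=\{H=0\}\subset\R^2$ is connected, and the components of its complement, called cells, are bounded and contain no saddle points. Each cell then consists of closed streamlines around one extremum. The model case is $H=\sin(2\pi x_1)\sin(2\pi x_2)$.

Two limits of this process are classical. When $\eps\downarrow0$, the motion on the torus averages to a diffusion on a graph \cite{FW93,FW}. When $\eps$ is fixed and $t\uparrow\infty$, the motion on the plane homogenizes to a Brownian motion. Its diffusivity is of order $\eps^{-1/2}$, and the asymptotics were found in \cite{Ch,FP} for symmetric flows and in \cite{Ko} in general. The competition between the two limits was studied in \cite{IKNR}, and the behavior at the crossover was identified by Hairer, Koralov and Pajor-Gyulai \cite{HKP}. Related time-changed limits were later obtained on shorter time scales \cite{HIKNP} and for combs \cite{CINP}. Our purpose is to give a simpler proof of the main theorem of \cite{HKP}, and we first recall the objects in its statement.

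Let $U_1,\dots,U_n$ be the cells on the torus. The Reeb graph $G$ of $H$ consists of $n$ edges $I_i$, with coordinate $h\in[0,\max_{\overline U_i}|H|]$, glued at the vertex $O=\{h=0\}$. The projection $\Gamma:\R^2\to G$ is periodic and equals $(i,|H(x)|)$ on $\overline U_i$. Put
\[
p_i(h)=\oint_{U_i\cap\{|H|=h\}}|\nabla H|\,dl,\qquad
T_i(h)=\oint_{U_i\cap\{|H|=h\}}\frac{dl}{|\nabla H|},\qquad
A_iF=\frac{(p_iF')'}{2T_i}.
\]
Both $p_i$ and $T_i$ are smooth and positive inside $I_i$. The function $T_i$ is integrable, and $p_i$ extends continuously to $O$ with $p_i(0)=\oint_{\partial U_i}|\nabla H|\,dl$. Let $\bar p=\sum_ip_i(0)$ and $\alpha_i=p_i(0)/\bar p$.

The averaged process $Y^y_t$ of \cite{FW93,FW} is the Feller diffusion on $G$, started at $y$, whose generator $A$ acts as $A_i$ on $I_i$. A function $F\in\CC(G)$ is in the domain $D(A)$ if it is $\CC^2$ inside the edges, the functions $A_iF$ extend to one continuous function on $G$, and $\sum_i\alpha_iD_iF(O)=0$, where $D_i$ is the derivative along $I_i$. The diffusion coefficient of $Y$ on $I_i$ is $a^2=p_i/T_i$.

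\begin{definition}\label{def:lt}
Let $L^y_t(i,h)$ be the occupation densities of $Y^y$, continuous inside each edge and normalized so that, for Borel $f\ge0$,
\[
\int_0^tf(Y^y_s)\,a^2(Y^y_s)\,ds=2\sum_{i=1}^n\int_{I_i}f(i,h)L^y_t(i,h)\,dh .
\]
The local time at $O$ is the continuous additive functional $L^y_t=\sum_i\lim_{h\downarrow0}L^y_t(i,h)$.
\end{definition}

For the existence of these objects, see \cite{FS,HKP}. Let $\tilde W^Q$ denote a planar Brownian motion with covariance matrix $Q$, independent of $Y^y$.

\begin{theorem}[\cite{HKP}]\label{thm:main}
There is a strictly positive definite matrix $Q$ such that, for every $x\in\R^2$,
\[
\eps^{1/4}X^{x,\eps}_\cdot\Rightarrow\tilde W^Q_{L^{\Gamma(x)}_\cdot}\qquad\text{in }\CC([0,\infty);\R^2)\text{ as }\eps\downarrow0 .
\]
More generally, $\eps^{1/4}(X^{x_\eps,\eps}_\cdot-x_\eps)\Rightarrow\tilde W^Q_{L^y_\cdot}$ whenever $\Gamma(x_\eps)\to y$.
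\end{theorem}

Since $G$ is compact, the second assertion gives convergence uniformly in the starting point.

The proof in \cite{HKP} cuts the path into crossings of a neighborhood of $\cL$. It proves a central limit theorem for a killed Markov chain on $\cL$, using the transition and exit estimates of \cite{Ko}, and reassembles the path with the averaging principle and a downcrossing formula for $L_t$. We use none of these results. Instead, we write the resolvent equation for the characteristic function of $\eps^{1/4}X_t$ and test it against a function built from the corrector. The energy of the corrector concentrates on $\cL$ and becomes a killing term at $O$, which accounts for both the local time and the independence of $\tilde W^Q$ and $Y$. Near the saddle points we need only the co-area formula. Apart from the existence of $Y$ and $L$, we take for granted only textbook facts and Aldous' tightness criterion.

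\begin{remark}
Several ingredients are borrowed. The test functions are Tartar's oscillating test functions \cite{MT}, and a zero order term arises from concentrated energy in the same way in \cite{CM}. Averaging was derived from a weak formulation in \cite{BvR}. The boundary layer equation of Section~\ref{sec:corr} is due to Childress \cite{Ch}, and the work closest to that section is its analysis for Dirichlet problems in \cite{NPR}. Our comparison function is modelled on the trial fields of \cite{FP}, and the bound on the derivative along streamlines follows \cite{He,NPR}. Lemma~\ref{lem:compact} combines the logarithmic modulus of continuity of \cite{SSSZ} with a drift-independent exit time bound of the kind found in \cite{BKNR,INRZ}.
\end{remark}

In Section~\ref{sec:corr} we show that the rescaled energy of the corrector has a positive limit, which defines $Q$. In Section~\ref{sec:res} we prove that the resolvents converge. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}.

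\section{Energy of the corrector near the separatrix}\label{sec:corr}

Fix $k\in\R^2$ and write $\kappa=\sqrt\eps$ for the width of the boundary layer. We always take $\eps$ small, and constants $C$ do not depend on it. Integrals in $x$ with no indicated domain are over $\cT$, and $\|\cdot\|$ is the norm of $L^2(\cT)$. Since $v$ has mean zero, the Fredholm alternative gives a smooth solution $\phi$ of $\cA_\eps^*\phi=0$, unique up to a constant, such that $\phi(x)-k\cdot x$ is periodic. We call it the corrector. Its equation reads
\begin{equation}\label{eq:corr}
\Delta\phi=2\kappa^{-2}\,v\cdot\nabla\phi .
\end{equation}

\begin{theorem}\label{thm:energy}
The limit $q(k)=\lim_{\eps\downarrow0}\kappa\|\nabla\phi\|^2$ exists and is a strictly positive definite quadratic form in $k$.
\end{theorem}

Since $\|\nabla\phi\|^2$ is the effective diffusivity of the reversed flow, the existence of the limit is a theorem of Koralov \cite{Ko}. We give an independent proof, which begins with a choice of coordinates.

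The separatrix consists of saddle points and of orbits joining them, which we call arcs. Let $\cE$ be a finite set of representatives of the arcs modulo $\Z^2$. At the end of an arc $\gamma$, the nearby streamlines with $\pm H>0$ turn and follow an arc $\gamma^\pm$. The maps $\gamma\mapsto\gamma^\pm$ are bijections that commute with translations. They link the four arcs at any saddle. As $\cL$ is connected, any two arcs are therefore joined by a finite chain of steps $\gamma\leftrightarrow\gamma^\pm$.

Parametrize $\gamma$ in the direction of $v$ by $\theta\in(0,\ell_\gamma)$, with $d\theta=|\nabla H|\,dl$. Extend $\theta$ near $\gamma$ as a constant along the gradient lines of $H$, and put $z=H/\kappa$. For small $\kappa$, the coordinates $(\theta,z)$ cover any given compact subset of the strip $\Pi_\gamma=(0,\ell_\gamma)\times\R$, and $J=|\nabla\theta|/|\nabla H|$ tends to one uniformly on that subset. Since the coordinates are orthogonal,
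\begin{equation}\label{eq:coord}
\begin{aligned}
\kappa\,\nabla f\cdot\nabla g\,dx&=(J^{-1}f_zg_z+\kappa^2Jf_\theta g_\theta)\,d\theta\,dz,\\
\nabla^\perp g\cdot\nabla f\,dx&=(g_zf_\theta-g_\theta f_z)\,d\theta\,dz,\qquad
v\cdot\nabla f\,dx=\kappa f_\theta\,d\theta\,dz .
\end{aligned}
\end{equation}

For $M\geq1$ and small $r>0$, let $N_{r,M}$ be the part of the layer $\{|H|\le M\kappa\}\subset\cT$ outside the boxes $[r,\ell_\gamma-r]\times[-M,M]$, $\gamma\in\cE$. By the co-area formula, the measure $\kappa^{-1}|\nabla H|^2dx$ gives the whole layer the mass $\sum_i\int_0^Mp_i(\kappa z)\,dz$, which tends to $M\bar p=2M\sum_{\cE}\ell_\gamma$. In the boxes this measure is $J^{-1}d\theta\,dz$. Hence
\begin{equation}\label{eq:mass}
\kappa^{-1}\int_{\{|H|\le M\kappa\}}|\nabla H|^2\,dx\le CM,\qquad
\lim_{\kappa\downarrow0}\kappa^{-1}\int_{N_{r,M}}|\nabla H|^2\,dx=4Mr|\cE| .
\end{equation}

We compare $\phi$ with an explicit function. In each cell of the plane, let $c$ be the constant $k\cdot x_*$, where $x_*$ is the extremum of $H$ in that cell. Let $g$ be a smooth function, constant near each saddle, with $g(x)-k\cdot x$ periodic. Take $B\in\CC_c^\infty(-1,1)$ with $B'(0)=1$, and set
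\[
\psi=c+(g-c)B'(H/\kappa),\qquad \xi=2\kappa^{-1}B(H/\kappa)\nabla^\perp g .
\]
The function $\psi$ equals $g$ on $\cL$ and is Lipschitz, and $\phi-\psi$ is periodic. Since $|\nabla g|\le C|\nabla H|$ near $\cL$,
\begin{equation}\label{eq:psi}
|\nabla\psi|+|\xi|\le C\kappa^{-1}|\nabla H|\,\mathbf 1_{\{|H|\le\kappa\}} .
\end{equation}

\begin{lemma}\label{lem:apriori}
We have $\kappa\|\nabla\phi\|^2+\kappa^{-1}\|v\cdot\nabla\phi\|^2\le C$, and
\begin{equation}\label{eq:identity}
\|\nabla\phi\|^2=\int\nabla\phi\cdot(\nabla\psi-\xi)\,dx+\int\xi\cdot\nabla\psi\,dx .
\end{equation}
\end{lemma}

\begin{proof}
Since $v\cdot\nabla\psi=B'(H/\kappa)\,v\cdot\nabla g=-\frac12\kappa^2\dv\xi$, equation \eqref{eq:corr} can be written as
\[
\dv(\nabla\phi+\xi)=2\kappa^{-2}\,v\cdot\nabla(\phi-\psi).
\]
Multiply by $\phi-\psi$ and integrate. The right side vanishes because $\dv v=0$, and we obtain \eqref{eq:identity}. By \eqref{eq:mass} and \eqref{eq:psi}, $\|\nabla\psi\|^2+\|\xi\|^2\le C/\kappa$. So \eqref{eq:identity} and the Cauchy--Schwarz inequality give $\|\nabla\phi\|^2\le C/\kappa$.

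Next, multiply \eqref{eq:corr} by $v\cdot\nabla\phi$ and integrate. As $\int v\cdot\nabla|\nabla\phi|^2dx=0$,
\[
2\kappa^{-2}\|v\cdot\nabla\phi\|^2=-\sum_{i,j}\int\partial_iv_j\,\partial_i\phi\,\partial_j\phi\,dx\le C\|\nabla\phi\|^2\le C/\kappa.\qedhere
\]
\end{proof}

The right side of \eqref{eq:identity} is affine in $\nabla\phi$, so weak convergence in the layer will be enough to find its limit. The possible limits of $\phi$ are the following.

\begin{definition}\label{def:profile}
A $k$-profile is a family of functions $u_\gamma\in H^1_{\rm loc}(\Pi_\gamma)$, one for each arc in the plane, such that
\begin{enumerate}
\item[(a)] $u_{\gamma+m}=u_\gamma+k\cdot m$ for $m\in\Z^2$;
\item[(b)] $\partial_zu_\gamma\in L^2(\Pi_\gamma)$ and $\partial_\theta u_\gamma=\frac12\partial_z^2u_\gamma$;
\item[(c)] $u_\gamma(\ell_\gamma,z)=u_{\gamma^\pm}(0,z)$ for almost every $z$ with $\pm z>0$.
\end{enumerate}
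\end{definition}

To see that the traces in (c) exist, suppose $u=u_\gamma$ satisfies (b), and take $\beta\in\CC_c^\infty(\R)$ with integral one. The function $\theta\mapsto\int u\beta\,dz$ has the square integrable derivative $-\frac12\int u_z\beta'dz$, so it is bounded. The Cauchy--Schwarz inequality in $z$ then gives
\begin{equation}\label{eq:growth}
\int_0^{\ell_\gamma}u(\theta,z)^2\,d\theta\le C(1+|z|).
\end{equation}
Thus, for $\zeta=\zeta(z)$ in $\CC_c^\infty(\R)$, the function $\zeta u$ lies in $L^2(0,\ell_\gamma;H^1)$ and its $\theta$-derivative lies in $L^2(0,\ell_\gamma;H^{-1})$. Such a function is continuous from $[0,\ell_\gamma]$ to $L^2$ and obeys the chain rule for its squared norm \cite[\S5.9.2]{Ev}. Here this reads
\begin{equation}\label{eq:heat}
\int\zeta^2u^2\,dz\,\Big|_{\theta=0}^{\theta=\ell_\gamma}=-\iint_{\Pi_\gamma}u_z\,(\zeta^2u)_z\,d\theta\,dz .
\end{equation}

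\begin{lemma}\label{lem:exist}
Every sequence $\kappa\downarrow0$ has a subsequence along which $\phi$, with suitable additive constants, converges to a $k$-profile, weakly in $H^1_{\rm loc}(\Pi_\gamma)$ for each $\gamma$.
\end{lemma}

\begin{lemma}\label{lem:unique}
All $k$-profiles have the same $z$-derivatives. If $k\ne0$, these do not all vanish.
\end{lemma}

We first deduce the theorem from these two lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:energy}]
Multiply \eqref{eq:identity} by $\kappa$ and take a subsequence as in Lemma~\ref{lem:exist}. The integrands on the right vanish outside $\{|H|\le\kappa\}$. By \eqref{eq:mass}, \eqref{eq:psi} and Lemma~\ref{lem:apriori}, the set $N_{r,1}$ contributes at most $C\sqrt r$ in the limit.

Let $g_\gamma(\theta)$ be the restriction of $g$ to $\gamma$. In the box around $\gamma$, the derivative $\psi_\theta$ is bounded and, uniformly,
\[
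g_z\to0,\qquad \psi_z\to\Psi_\gamma:=(g_\gamma-c)B''(z),\qquad 2B(z)g_\theta\to\Xi_\gamma:=2B(z)g_\gamma' .
\]
Using \eqref{eq:coord}, and letting first $\kappa\downarrow0$ and then $r\downarrow0$, we find
\[
\kappa\|\nabla\phi\|^2\to\sum_{\gamma\in\cE}\iint_{\Pi_\gamma}\big((\Psi_\gamma+\Xi_\gamma)\,\partial_zu_\gamma-\Psi_\gamma\Xi_\gamma\big)\,d\theta\,dz .
\]
By Lemma~\ref{lem:unique}, this number does not depend on the subsequence, so $q(k)$ exists. It is a quadratic form because $\nabla\phi$ is linear in $k$. Finally, \eqref{eq:coord} and weak lower semicontinuity give $q(k)\ge\sum_\cE\iint(\partial_zu_\gamma)^2$, which is positive for $k\neq0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exist}]
By Lemma~\ref{lem:apriori} and \eqref{eq:coord}, both $\phi_z$ and $\phi_\theta$ are bounded in $L^2_{\rm loc}(\Pi_\gamma)$. If $\mu_\gamma$ is the mean of $\phi$ over a fixed square in $\Pi_\gamma$, then $\phi-\mu_\gamma$ is bounded in $H^1_{\rm loc}(\Pi_\gamma)$ by the Poincar\'e inequality. To compare different arcs, we use the weak form of \eqref{eq:corr},
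\begin{equation}\label{eq:weak}
\kappa^{-1}\int_{\R^2}\phi\;v\cdot\nabla\eta\,dx=\frac\kappa2\int_{\R^2}\nabla\phi\cdot\nabla\eta\,dx,\qquad\eta\in\CC_c^\infty(\R^2).
\end{equation}

Fix a sign, a smooth $\beta(z)$ with compact support in $\{0<\pm z<M\}$, and a smooth probability density $\omega_r$ supported in $(r,2r)$. Consider the band $0<\pm z<M$ that follows $\gamma$, turns at the saddle, and then follows $\gamma^\pm$. On this band, let $\sigma$ rise from $0$ to $1$ along $\gamma$ with $\sigma_\theta=\omega_r(\ell_\gamma-\theta)$, stay equal to $1$ through the turn, and fall back to $0$ along $\gamma^\pm$ with $\sigma_\theta=-\omega_r(\theta)$. Take $\eta=\sigma\beta(H/\kappa)$, extended by zero.

For small $r$, the support of $\eta$ projects injectively into $N_{2r,M}$, and $|\nabla\eta|\le C_\beta\kappa^{-1}|\nabla H|$ once $\kappa$ is small. We bound the right side of \eqref{eq:weak} by \eqref{eq:mass} and Lemma~\ref{lem:apriori}. On the left, $v\cdot\nabla\eta$ vanishes in the turn, so \eqref{eq:coord} applies. This gives
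\begin{equation}\label{eq:corner}
\limsup_{\kappa\downarrow0}\bigg|\iint_{\Pi_\gamma}\phi\,\beta(z)\,\omega_r(\ell_\gamma-\theta)\,d\theta\,dz-\iint_{\Pi_{\gamma^\pm}}\phi\,\beta(z)\,\omega_r(\theta)\,d\theta\,dz\bigg|\le C_{\beta}\sqrt r .
\end{equation}

With $r$ fixed and $\int\beta=1$, this shows that $\mu_\gamma-\mu_{\gamma^\pm}$ is bounded. Normalize $\phi$ so that one of the $\mu_\gamma$ is zero. Any two arcs are joined by a chain, so each $\mu_\gamma$ is then bounded, and a subsequence of $\phi$ converges weakly in every $H^1_{\rm loc}(\Pi_\gamma)$.

Property (a) is inherited from $\phi$. The $L^2$ bound in (b) follows from Lemma~\ref{lem:apriori} by lower semicontinuity. The equation in (b) is the limit of \eqref{eq:weak} for a fixed $\eta(\theta,z)\in\CC_c^\infty(\Pi_\gamma)$, by \eqref{eq:coord}. Property (c) follows from \eqref{eq:corner} on letting $\kappa\downarrow0$ and then $r\downarrow0$.
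\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:unique}]
The difference of two $k$-profiles is a $0$-profile $u$. Apply \eqref{eq:heat} with a cutoff $\zeta$ such that $\mathbf 1_{[-M,M]}\le\zeta\le\mathbf 1_{[-2M,2M]}$ and $|\zeta'|\le2/M$, and sum over $\cE$. The left sides cancel by (a) and (c), since $\gamma\mapsto\gamma^\pm$ permutes the arcs modulo $\Z^2$. Therefore
\[
\sum_\cE\iint\zeta^2u_z^2=-2\sum_\cE\iint\zeta\zeta'uu_z\le2\sum_\cE\Big(\iint(\zeta'u)^2\Big)^{1/2}\Big(\iint_{|z|\ge M}u_z^2\Big)^{1/2}.
\]
As $M\uparrow\infty$, the first factor stays bounded by \eqref{eq:growth} and the second tends to zero. Hence $u_z=0$.

If all $z$-derivatives of a $k$-profile vanish, then each $u_\gamma$ is constant by (b). These constants coincide by (c), so $k=0$ by (a).
\end{proof}

\section{Convergence of the resolvents}\label{sec:res}

Define the strictly positive definite matrix $Q$ by
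\begin{equation}\label{eq:Q}
\tfrac12\,k\cdot Qk=q(k)/\bar p .
\end{equation}
Write $Z^{x,\eps}_t=\eps^{1/4}(X^{x,\eps}_t-x)$. For $\lambda>0$ and $k\in\R^2$, consider
\[
R^\eps_{k,\lambda}f(x)=\E\int_0^\infty e^{-\lambda t+\ii k\cdot Z^{x,\eps}_t}f(X^{x,\eps}_t)\,dt,\qquad
R_{k,\lambda}f(y)=\E\int_0^\infty e^{-\lambda t-\frac12(k\cdot Qk)L^y_t}f(Y^y_t)\,dt .
\]
These operators act on bounded functions on $\cT$ and on $G$, respectively, with norm at most $1/\lambda$. We identify a function $f$ on $G$ with $f\circ\Gamma$.

\begin{theorem}\label{thm:res}
If $f\in\CC(G)$, then $R_{k,\lambda}f\in\CC(G)$ and $R^\eps_{k,\lambda}f\to R_{k,\lambda}f$ uniformly as $\eps\downarrow0$.
\end{theorem}

For $k=0$ this is the averaging principle in resolvent form. The proof uses two lemmas, one for compactness and one to identify the limit. Fix a point $x_0\in\cL$.

\begin{lemma}\label{lem:compact}
Let $w^\eps$ be smooth functions on $\R^2$. Suppose that $|w^\eps(x_0)|$, $\sup|\cA_\eps w^\eps|$ and the integrals of $|\nabla w^\eps|^2$ over unit discs are bounded by a single constant. Then every sequence $\eps\downarrow0$ has a subsequence along which $w^\eps$ converges locally uniformly. The limit is constant on $\cL$ and on each closed streamline. The same holds with $\cA_\eps^*$ in place of $\cA_\eps$.
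\end{lemma}

\begin{lemma}\label{lem:FK}
Let $\nu\ge0$ and $f,u\in\CC(G)$. Suppose that $u$ is $\CC^2$ inside the edges, with
\begin{equation}\label{eq:robin}
\lambda u-A_iu=f\ \text{ inside each }I_i,\qquad\sum_i\alpha_iD_iu(O)=\nu\,u(O).
\end{equation}
Then $u(y)=\E\int_0^\infty e^{-\lambda t-\nu L^y_t}f(Y^y_t)\,dt$.
\end{lemma}

We prove both lemmas at the end of the section.

\begin{proof}[Proof of Theorem~\ref{thm:res}]
Let $\cD$ be the set of smooth functions on $G$ that are constant near each vertex. It is dense in $\CC(G)$. Each $F\in\cD$ is smooth as a function on $\R^2$, with $v\cdot\nabla F=0$. By density we may assume that $f\in\cD$.

{\it Step 1: the energy concentrates on $\cL$.} Normalize the corrector by $\phi(x_0)=0$ and put $\Phi=\eps^{1/4}\phi$, so that $\|\nabla\Phi\|^2\to q(k)$. By Lemma~\ref{lem:compact}, $\Phi\to0$ locally uniformly on $\cL$. The maximum principle in each cell extends this convergence to $\R^2$.

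If $F\in\cD$ and $F(O)=0$, then $F$ has compact support in each cell $U$. Since $|\nabla\Phi|^2=\cA_\eps^*(\Phi^2)$, we get $\int_UF|\nabla\Phi|^2dx=\frac12\int_U\Phi^2\Delta F\,dx\to0$. Adding constants and using density, we conclude that
\begin{equation}\label{eq:conc}
\int F\,|\nabla\Phi|^2\,dx\to q(k)F(O)\qquad\text{for all }F\in\CC(G).
\end{equation}

{\it Step 2: compactness.} The function $w^\eps=e^{\ii\eps^{1/4}k\cdot x}R^\eps_{k,\lambda}f$ is the usual resolvent of $X^{x,\eps}$ applied to $e^{\ii\eps^{1/4}k\cdot x}f$. It is therefore smooth, bounded by $\sup|f|/\lambda$, and satisfies
\begin{equation}\label{eq:res}
(\lambda-\cA_\eps)w^\eps=e^{\ii\eps^{1/4}k\cdot x}f .
\end{equation}
Multiply by $\overline{w^\eps}$, take the real part and integrate over a period. As $|w^\eps|^2$ is periodic, the drift term disappears and $\frac12\|\nabla w^\eps\|^2\le\|f\|\,\|w^\eps\|\le C$. By Lemma~\ref{lem:compact}, every sequence $\eps\downarrow0$ has a subsequence along which $w^\eps$ converges locally uniformly to some $u$. The periodic functions $R^\eps_{k,\lambda}f$ then converge uniformly to $u$, and $u\in\CC(G)$. It remains to show that $u=R_{k,\lambda}f$.

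{\it Step 3: the limit equation.} For $F\in\cD$, we have $\cA_\eps^*\Phi=0$ and $v\cdot\nabla F=0$, so
\[
\cA_\eps^*(e^{-\ii\Phi}F)=e^{-\ii\Phi}\big(\tfrac12\Delta F-\ii\nabla\Phi\cdot\nabla F-\tfrac12|\nabla\Phi|^2F\big).
\]
A lattice translation multiplies $w^\eps$ and $e^{-\ii\Phi}F$ by reciprocal constants. We can therefore multiply \eqref{eq:res} by $e^{-\ii\Phi}F$ and integrate by parts on $\cT$, which gives
\[
\int w^\eps e^{-\ii\Phi}\big(\lambda F-\tfrac12\Delta F+\ii\nabla\Phi\cdot\nabla F+\tfrac12|\nabla\Phi|^2F\big)\,dx=\int e^{\ii\eps^{1/4}k\cdot x-\ii\Phi}fF\,dx .
\]
Here $w^\eps e^{-\ii\Phi}\to u$ uniformly. Since $\nabla F$ vanishes near $\cL$, the term with $\nabla\Phi\cdot\nabla F$ tends to zero by \eqref{eq:conc} and the Cauchy--Schwarz inequality. The term with $|\nabla\Phi|^2$ tends to $\frac12q(k)u(O)F(O)$, also by \eqref{eq:conc}. The integral of $\Delta F$ over $U_i\cap\{h_1<|H|<h_2\}$ equals $p_iF'\big|_{h_1}^{h_2}$, so by the co-area formula the limit identity is
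\[
\sum_i\int_{I_i}\big(T_i(\lambda u-f)F-\tfrac12u\,(p_iF')'\big)\,dh+\tfrac12q(k)u(O)F(O)=0 .
\]

Taking $F$ supported inside an edge, we see that $(p_iu')'=2T_i(\lambda u-f)$ there. Thus $u$ is $\CC^2$ inside the edges and, as $T_i$ is integrable, $D_iu(O)$ exists. Now take $F$ equal to one near $O$ and to zero near the other vertices. Integration by parts leaves $\sum_ip_i(0)D_iu(O)=q(k)u(O)$. By \eqref{eq:Q}, this is \eqref{eq:robin} with $\nu=\frac12k\cdot Qk$, and Lemma~\ref{lem:FK} gives $u=R_{k,\lambda}f$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:compact}]
The sign of $v$ plays no role, and we may assume that $w^\eps$ is real. Let $D$ be a disc and let $\tau\ge0$ solve $\cA_\eps\tau=-1$ in $D$, with $\tau=0$ on $\partial D$. We first show that
\begin{equation}\label{eq:exit}
\max\tau\le4|D| .
\end{equation}
For $0\le s<\max\tau$, put $\tau_s=(\tau-s)_+$, $I(s)=\int_D\tau_s$ and $\mu(s)=|\{\tau>s\}|$, so that $I'=-\mu$ almost everywhere. Testing the equation with $\tau_s$ removes the drift and gives $\int_D|\nabla\tau_s|^2=2I$. By the Sobolev inequality $\|\tau_s\|_{L^2}\le\|\nabla\tau_s\|_{L^1}$ and two applications of Cauchy--Schwarz,
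\[
I\le\mu^{1/2}\|\tau_s\|_{L^2}\le\mu\,\|\nabla\tau_s\|_{L^2}=\mu\sqrt{2I}.
\]
Thus $\sqrt{2I}\le2\mu$. So $\sqrt{2I}$ starts from a value at most $2|D|$ and has derivative at most $-\frac12$, which proves \eqref{eq:exit}.

Let $D_r$ be the disc of radius $r$ around an arbitrary point. The maximum principle, applied to $w^\eps\pm C\tau$, and \eqref{eq:exit} give
\[
\osc_{D_r}w^\eps\le\osc_{\partial D_r}w^\eps+Cr^2\le\int_{\partial D_r}|\nabla w^\eps|\,dl+Cr^2 .
\]
For $0<\delta<1$ we also have
\[
\int_\delta^{\sqrt\delta}\Big(\int_{\partial D_r}|\nabla w^\eps|\,dl\Big)^2\frac{dr}r\le2\pi\int_{D_1}|\nabla w^\eps|^2\,dx\le C .
\]
Hence the inner integral is at most $C|\log\delta|^{-1/2}$ for some $r\in(\delta,\sqrt\delta)$, and
\[
\osc_{D_\delta}w^\eps\le C|\log\delta|^{-1/2}+C\delta .
\]
The Arzel\`a--Ascoli theorem now provides the subsequence. Since $v\cdot\nabla w^\eps=\eps(\cA_\eps w^\eps-\frac12\Delta w^\eps)\to0$ as distributions, the limit is constant along the orbits of $v$. It is continuous, so it is also constant on $\cL$.
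\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:FK}]
Let $\omega_\delta$ be a smooth probability density supported in $(\delta,2\delta)$, and put
\[
\rho_\delta(i,h)=\int_0^h\frac{p_i(0)}{p_i(s)}\Big(\int_s^\infty\omega_\delta\Big)ds,\qquad
V_\delta=-A_i\rho_\delta=\frac{a^2}2\,\frac{p_i(0)}{p_i}\,\omega_\delta\ge0 .
\]
Then $D_i\rho_\delta(O)=1$, and $\rho_\delta\to0$ uniformly as $\delta\downarrow0$. By Definition~\ref{def:lt}, $K^\delta_t=\int_0^tV_\delta(Y^y_s)\,ds\to L^y_t$ almost surely for each $t$. The function $u_\delta=u-\nu u(O)\rho_\delta$ belongs to $D(A)$, and
\[
(\lambda+\nu V_\delta-A)u_\delta=f+\lambda(u_\delta-u)+\nu V_\delta\,(u_\delta-u(O)).
\]
We apply the Feynman--Kac formula with the bounded potential $\nu V_\delta$. Since $\int_0^\infty e^{-\nu K^\delta_t}\nu V_\delta(Y^y_t)\,dt\le1$, it gives
\[
\Big|u_\delta(y)-\E\int_0^\infty e^{-\lambda t-\nu K^\delta_t}f(Y^y_t)\,dt\Big|\le\sup_G|u_\delta-u|+\sup_{h\le2\delta}|u_\delta-u(O)| .
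\]
The right side tends to zero with $\delta$, and the lemma follows by dominated convergence.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

It suffices to prove the second assertion. Take $\eps_j\downarrow0$ and $x_j$ with $\Gamma(x_j)\to y$, and write $Z^j=Z^{x_j,\eps_j}$. We prove tightness and then identify the finite dimensional distributions. Both steps are consequences of Theorem~\ref{thm:res}.

\begin{lemma}\label{lem:tight}
The laws of $Z^j$ are tight in $\CC([0,\infty);\R^2)$.
\end{lemma}

\begin{proof}
The processes are continuous and start at zero. By Aldous' criterion \cite[Theorem 1]{Al}, it is enough to show that $Z^j_{\tau_j+t_j}-Z^j_{\tau_j}\to0$ in probability for all bounded stopping times $\tau_j$ and all constants $t_j\downarrow0$. By the strong Markov property and L\'evy's continuity theorem, this will follow if
\begin{equation}\label{eq:small}
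\sup_x\big|\E e^{\ii k\cdot Z^{x,\eps_j}_{t_j}}-1\big|\to0\qquad\text{for each }k\in\R^2.
\end{equation}
The operators $P_tf(x)=\E\big[e^{\ii k\cdot Z^{x,\eps}_t}f(X^{x,\eps}_t)\big]$ form a contraction semigroup on $\CC(\cT)$ with resolvent $R^\eps_{k,\lambda}$. The function $w=\lambda R^\eps_{k,\lambda}1$ therefore satisfies $P_tw-w=\lambda\int_0^tP_s(w-1)\,ds$, and so
\[
\sup|P_t1-1|\le(2+\lambda t)\sup|w-1| .
\]
By Theorem~\ref{thm:res}, the upper limit of the left side of \eqref{eq:small} is at most $2\sup_G|\lambda R_{k,\lambda}1-1|$ for every $\lambda$. The functions
\[
\lambda R_{k,\lambda}1(y)=\int_0^\infty e^{-s}\,\E e^{-\frac12(k\cdot Qk)L^y_{s/\lambda}}\,ds
\]
are continuous on $G$ and increase to one as $\lambda\uparrow\infty$. By Dini's theorem they converge uniformly, which proves \eqref{eq:small}.
\end{proof}

Fix $k_1,\dots,k_m\in\R^2$ and $\lambda_1,\dots,\lambda_m>0$. For a continuous process $Z$, put
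\[
\Lambda(Z)=\int_{[0,\infty)^m}e^{-\sum_l\lambda_lt_l}\;\E\exp\Big(\ii\sum_{l=1}^mk_l\cdot(Z_{s_l}-Z_{s_{l-1}})\Big)\,dt_1\cdots dt_m,
\]
where $s_0=0$ and $s_l=t_1+\dots+t_l$. By the Markov property and $m$ applications of Theorem~\ref{thm:res},
\[
\Lambda(Z^j)=R^{\eps_j}_{k_1,\lambda_1}\cdots R^{\eps_j}_{k_m,\lambda_m}1(x_j)\to R_{k_1,\lambda_1}\cdots R_{k_m,\lambda_m}1(y).
\]
The right side equals $\Lambda(\tilde W^Q_{L^y})$. Indeed, given $Y^y$, the increments of $\tilde W^Q_{L^y}$ are independent centered Gaussians with covariances $(L^y_{s_l}-L^y_{s_{l-1}})Q$, and we can use the Markov property of $Y$ and the additivity of $L$.

Hence every weak limit point $Z$ of $Z^j$ satisfies $\Lambda(Z)=\Lambda(\tilde W^Q_{L^y})$ for all choices of the parameters. For both processes, the expectation in the definition of $\Lambda$ is bounded and continuous in $(t_1,\dots,t_m)$, so it is determined by its Laplace transform. The two processes thus have the same finite dimensional distributions. Together with Lemma~\ref{lem:tight}, this proves Theorem~\ref{thm:main}. \qed

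\end{document}
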